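\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{statement}{Statement}

\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{A short construction of complete mappings stabilizing Sylow $2$-subgroups in linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A permutation $\theta$ of a finite group is a complete mapping if the products $x\theta(x)$ are pairwise distinct. Wang, Yu and Feng recently proved that every central quotient of $\SL_n(q)$, with $n\geq2$ and $(n,q)\neq(2,2)$, has a complete mapping stabilizing a Sylow $2$-subgroup. We give a short proof of their theorem. It combines a counting criterion on cosets with a single induction that also covers general linear groups of even dimension. The Hall--Paige theorem is needed only for $2$-groups, so the proof is independent of the classification of finite simple groups.
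\end{abstract}

\section{Introduction}

Let $G$ be a finite group. A \emph{complete mapping} of $G$ is a bijection $\theta:G\to G$ for which the products $x\theta(x)$, $x\in G$, are pairwise distinct. It \emph{stabilizes} a subgroup $P$ if $\theta(P)=P$.

The notion goes back to Mann's work on orthogonal Latin squares \cite{Mann}. Hall and Paige \cite{HP} showed that a group with a nontrivial cyclic Sylow $2$-subgroup has no complete mapping, and conjectured that all other finite groups have one. Wilcox \cite{Wilcox}, Evans \cite{Evans} and Bray et al.\ \cite{BCCSZ} completed the proof, using the classification of finite simple groups. We need only the following case.

\begin{thm}[Hall and Paige \cite{HP}]\label{thm:HP}
Every noncyclic finite $2$-group has a complete mapping.
\end{thm}

Bors and Wang \cite{BW} studied the groups that have both even and odd complete mappings. Stabilized subgroups are useful for this problem, because the mapping can be altered on the subgroup alone. A reduction of Yu et al., recalled in \cite[Theorem~1.2]{WYF}, calls in particular for complete mappings stabilizing Sylow $2$-subgroups in the simple groups of Lie type. Wang, Yu and Feng settled the linear case.

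\begin{thm}[{\cite[Theorem~1.3]{WYF}}]\label{thm:main}
Suppose that $n\geq2$, that $q$ is a prime power and that $Z$ is a central subgroup of $\SL_n(q)$. A complete mapping of $\SL_n(q)/Z$ stabilizing a Sylow $2$-subgroup exists if and only if $(n,q)\neq(2,2)$.
\end{thm}

Our purpose is to give a simpler proof. We keep the strategy of \cite{WYF}, which is to lift complete mappings from subgroups of odd index by the coset method of \cite{HP,Wilcox}. The subgroups we lift from are also taken from \cite{WYF}: stabilizers of subspaces, stabilizers of pairs of complementary subspaces, and the normalizer of a nonsplit torus. We indicate the origin of each borrowed lemma, but prove everything we take from that paper. The simplification comes from two changes.

First, we recast the coset method as a count (Lemma~\ref{lem:count}). It is enough to find one permutation of cosets that meets each double coset the right number of times. A single explicit permutation (Proposition~\ref{pro:pair}) then replaces both the construction of \cite[Section~4.2]{WYF}, which relies on a matching theorem for vertex-transitive graphs, and the separate construction for $n=2$, $q\equiv1\pmod4$ in \cite[Section~5.1]{WYF}.

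Second, for odd $q$ we prove more, by including the quotients of $\GL_n(q)$ for even $n$. The stabilizer of a subspace of even codimension is then built from groups already covered by the induction. This removes the case $n=3$, the decompositions into three or more summands, and the case division by the binary expansion of $n$ \cite[Sections~5.3 and~5.4]{WYF}. It also removes the appeal to the full Hall--Paige theorem in \cite[Lemma~5.10]{WYF}.

Section~\ref{sec:prelim} fixes terminology. Sections~\ref{sec:general} and~\ref{sec:linear} contain the lifting results for arbitrary groups and for linear groups. We apply them to odd $q$ in Section~\ref{sec:odd} and to even $q$ in Section~\ref{sec:even}, and conclude in Section~\ref{sec:end}.

\section{Preliminaries}\label{sec:prelim}

Groups are finite throughout. Besides Theorem~\ref{thm:HP}, we quote two classical results: a regular bipartite graph of positive degree has a perfect matching (K\"onig \cite{Konig}), and in a solvable group every Sylow $2$-subgroup has a complement (P.~Hall \cite{Hall}).

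\subsection{Admissible sets}

A \emph{matching} of a subset $S\subseteq G$ is a set of triples $(x,y,xy)\in S^3$ in which each element of $S$ occurs exactly once in each coordinate. We call $S$ \emph{admissible} if it has a matching. The empty set is admissible, and so is a disjoint union of admissible sets.

Complete mappings $\theta$ of $G$ correspond to matchings $\{(x,\theta(x),x\theta(x)):x\in G\}$ of $G$. If $\theta$ stabilizes a subgroup $P$, this matching splits into matchings of $P$ and $G\setminus P$, and conversely. We therefore call $G$ \emph{Sylow-admissible} if $P$ and $G\setminus P$ are both admissible for a Sylow $2$-subgroup $P$. By conjugation, the choice of $P$ is immaterial. A Sylow-admissible group is admissible. Groups of odd order are Sylow-admissible, by means of $\theta(x)=x$.

\begin{lem}\label{lem:odd-index}
Let $K\leq G$ have odd index. If $K$ is Sylow-admissible and $G\setminus K$ is admissible, then $G$ is Sylow-admissible.
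\end{lem}

\begin{proof}
A Sylow $2$-subgroup $P$ of $K$ is one of $G$, and $G\setminus P$ is the disjoint union of $G\setminus K$ and $K\setminus P$.
\end{proof}

\subsection{Counting subspaces}

The number of $b$-dimensional subspaces of $\F_q^{a+b}$ is
\[
\binom{a+b}{b}_q=\prod_{i=1}^{b}\frac{q^{a+i}-1}{q^i-1}.
\]
Its parity is determined by a standard computation; compare \cite[Lemmas~2.7 and~2.8]{WYF}.

\begin{lem}\label{lem:parity}
Let $q$ be odd and let $a$ be a power of $2$. Then $\binom{a+b}{b}_q$ is odd for $1\leq b<a$, and $\binom{2a}{a}_q$ has the same $2$-part as $q^a+1$.
\end{lem}

\begin{proof}
For odd $t$, the quotient $(q^{rt}-1)/(q^r-1)$ is a sum of $t$ odd numbers. Hence the $2$-part of $q^j-1$ depends only on that of $j$. For $1\leq i<a$, the integers $a+i$ and $i$ have the same $2$-part, so the $i$-th factor above has $2$-adic valuation zero. The factor with $i=a$ is $q^a+1$.
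\end{proof}

\section{Lifting in arbitrary groups}\label{sec:general}

For $H\leq G$, the \emph{position} of a pair $(xH,zH)$ of left cosets is the double coset $Hx^{-1}zH$. The next lemma is a counting form of the construction in \cite[Theorem~1]{HP} and \cite[Proposition~14]{Wilcox}. The idea of applying that construction to a subset, with some triples prescribed, is from \cite[Lemma~3.3]{WYF}.

\begin{lem}\label{lem:count}
Let $H$ be an admissible subgroup of $G$, and let $S$ be a union of $H$-double cosets. Let $K\subseteq S$ be either empty or an admissible subgroup with $K\cap H=1$. Write $\Omega$ for the set of left $H$-cosets in $S\setminus KH$. Suppose that $\sigma$ is a permutation of $\Omega$ such that every $H$-double coset $D\subseteq S$ is the position of exactly
\[
|D|/|H|-|D\cap K|
\]
of the pairs $(\omega,\sigma(\omega))$, $\omega\in\Omega$. Then $S\setminus K$ is admissible.
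\end{lem}

\begin{proof}
A double coset $HgH$ contains equally many left and right cosets, and each left coset $h_1gH$ meets each right coset $Hgh_2$. The elements of $K$ lie in distinct left cosets and in distinct right cosets. By pairing off the remaining left and right cosets in each double coset, we extend $K$ to a set $Y$ that is both a left and a right transversal for $H$ in $S$.

Each $D$ contains $|D|/|H|-|D\cap K|$ elements of $Y\setminus K$, and these numbers add up to $|\Omega|$. So there is a bijection $y\mapsto\omega_y$ from $Y\setminus K$ to $\Omega$ such that $(\omega_y,\sigma(\omega_y))$ has position $HyH$. This allows us to choose $x_y\in\omega_y$ with $x_yy\in\sigma(\omega_y)$. For $y\in K$, choose $x_y$ so that the triples $(x_y,y,x_yy)$ form a matching of $K$. Then $(x_y)_{y\in Y}$ and $(x_yy)_{y\in Y}$ are left transversals for $H$ in $S$.

Let $\phi$ be a complete mapping of $H$. Multiplying its values on the right by $\phi(1)^{-1}$, we may assume that $\phi(1)=1$. For $(y,h)\in Y\times H$, write $yh=h'y'$ with $h'\in H$ and $y'\in Y$, and form the triple
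\[
\bigl(x_yh',\ y'\phi(h),\ x_yy\,h\phi(h)\bigr)\in S^3.
\]
Its third entry is the product of the first two. The three entries determine $(y,h')$, $(y',h)$ and $(y,h)$, respectively. Since $h'^{-1}y=y'h^{-1}$ and $Y$ is a two-sided transversal, the pairs $(y,h')$ and $(y',h)$ determine each other. Thus every entry determines $(y,h)$, and our $|S|$ triples form a matching of $S$. Those with $y\in K$ and $h=1$ are the chosen matching of $K$. Deleting them leaves a matching of $S\setminus K$.
\end{proof}

Part~(1) of the following corollary is the local form \cite[Lemma~3.5]{WYF} of \cite[Corollary~16]{Wilcox}. Parts~(2) and~(3) correspond to \cite[Lemma~3.4]{WYF} and \cite[Theorem~6]{HP}.

\begin{cor}\label{cor:basic}
\leavevmode
\begin{enumerate}
\item[$(1)$] If $H\leq G$ is admissible and $D$ is an $H$-double coset with $D\cap D^2\neq\varnothing$, then $D$ is admissible.
\item[$(2)$] If $G=KH$ with $K\cap H=1$, where $K$ is a Sylow-admissible subgroup and $H$ is a subgroup of odd order, then $G$ is Sylow-admissible.
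\item[$(3)$] A solvable group with a noncyclic Sylow $2$-subgroup is Sylow-admissible.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Form a bipartite graph on two copies of the set of left $H$-cosets in $D$, whose edges are the pairs in position $D$. If $x,y,xy\in D$, then $(xH,xyH)$ is an edge. The group $H$ acts on the graph and is transitive on each part, so the graph is regular of positive degree. A perfect matching provides $\sigma$ in Lemma~\ref{lem:count}, with $S=D$ and $K=\varnothing$.

(2) Apply Lemma~\ref{lem:count} with $S=G$. As $K$ is a left transversal for $H$, the set $\Omega$ is empty and all the required numbers are zero. So $G\setminus K$ is admissible, and Lemma~\ref{lem:odd-index} applies.

(3) Apply (2) to a Sylow $2$-subgroup $K$ and a complement $H$, using Theorem~\ref{thm:HP}.
\end{proof}

We also need the following refinement \cite[Lemma~3.2]{WYF} of \cite[Corollary~2]{HP}.

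\begin{lem}\label{lem:extension}
If $N\trianglelefteq G$ and both $N$ and $G/N$ are Sylow-admissible, then so is $G$.
\end{lem}

\begin{proof}
Let $P$ be a Sylow $2$-subgroup of $G$. Take matchings of $G/N$ and $N$ that contain matchings of their Sylow $2$-subgroups $PN/N$ and $P\cap N$. Lift each triple of the first matching to a triple $(x,y,xy)$ in $G$, choosing $x,y\in P$ for the triples in $PN/N$. As $(s,t,st)$ runs through the second matching, the entries of $(xs,ty,xsty)$ run through $xN$, $yN$ and $xyN$. Together these triples form a matching of $G$. The $|P|$ triples arising from $PN/N$ and $P\cap N$ form a matching of $P$.
\end{proof}

\section{Lifting in linear groups}\label{sec:linear}

\subsection{Lifting from the stabilizer of a subspace}

Wilcox \cite{Wilcox} used the condition $D\subseteq D^2$ for parabolic subgroups. The geometric verification below follows \cite[Lemmas~4.1 and~4.3]{WYF}.

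\begin{lem}\label{lem:subspace}
Let $G$ act on the subspaces of a finite vector space $W$ through a homomorphism to $\PGL(W)$ whose image contains $\PSL(W)$. Let $B$ be the stabilizer of a subspace $E$. The $B$-double cosets are the nonempty sets
\[
D_j=\{g\in G:\dim(E\cap gE)=j\}.
\]
If $B$ is admissible, then so is every union of them.
\end{lem}

\begin{proof}
The group $\SL(W)$ is transitive on the ordered pairs of $(\dim E)$-dimensional subspaces meeting in dimension $j$: choose adapted bases, and rescale one basis vector to correct the determinant. This proves the first assertion.

Let $g\in D_j$, and write $E=C\oplus A$ and $gE=C\oplus A'$ with $C=E\cap gE$. For an isomorphism $f:A\to A'$, the subspace $C\oplus\{v+f(v):v\in A\}$ meets both $E$ and $gE$ exactly in $C$. It equals $xE$ for some $x\in G$. Then $x$ and $x^{-1}g$ lie in $D_j$, so $g\in D_j^2$. Now use Corollary~\ref{cor:basic}(1).
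\end{proof}

\subsection{Lifting from the stabilizer of a pair of subspaces}\label{subsec:pair}

Let $q$ be odd, let $V=\F_q^n$, and let $G=\widehat G/Z$, where $\widehat G$ is $\SL(V)$ or $\GL(V)$ and $Z$ is a group of scalars in $\widehat G$. We denote elements of $G$ by matrices representing them. Fix a decomposition $V=E\oplus F$ with $\dim E=b\geq1$ and $\dim F=a\geq1$. Let $B$ be the stabilizer of $E$ in $G$, and let $L\leq B$ be the image of the block diagonal matrices in $\widehat G$. Then
\[
B=U\rtimes L,\qquad U=\left\{u(X)=\mat IX0I:X\in\F_q^{b\times a}\right\},\qquad |U|=q^{ab}.
\]
When $a=b$, let $K$ be the stabilizer of the unordered pair $\{E,F\}$. The set $K\setminus L$ consists of the block antidiagonal elements of $G$, and
\begin{equation}\label{eq:index}
[K:L]=2,\qquad [G:K]=\frac12\,q^{a^2}\binom{2a}{a}_q.
\end{equation}

As in \cite[Section~4.2]{WYF}, we lift from $K$ by working with the cosets of $U$ in two $B$-double cosets at once.

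\begin{pro}\label{pro:pair}
Assume that $a=b$, that $K$ is admissible, and that one of the following holds:
\begin{enumerate}
\item[{\rm(i)}] $L$ and $B$ are admissible;
\item[{\rm(ii)}] $a=1$ and $q\equiv1\pmod4$.
\end{enumerate}
Then $G\setminus K$ is admissible.
\end{pro}

\begin{proof}
Put $S=B\cup D_0$, where $D_0=\{g\in G:E\cap gE=0\}$. The set $G\setminus S$ is admissible by Lemma~\ref{lem:subspace} in case~(i), and is empty in case~(ii). It remains to show that $S\setminus K$ is admissible. We apply Lemma~\ref{lem:count} with $H=U$, which has odd order and meets $K$ trivially.

The set $D_0$ consists of the elements whose lower left block is invertible. The identity
\[
u(X)\mat0AC0u(X')=\mat{XC}{A+XCX'}{C}{CX'}
\]
shows that each of them is uniquely of the form $u(X)ku(X')$ with $k\in K\setminus L$. Thus the $U$-double cosets in $S$ are the sets $lU$ with $l\in L$ and the sets $UkU$ with $k\in K\setminus L$. Each contains one element of $K$, and they consist of $1$ and $|U|$ left cosets, respectively. Moreover,
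\[
\Omega=\{u(X)kU:X\neq0,\ k\in K\setminus L\},
\]
without repetitions. So we need a permutation of $\Omega$ in which each position $UkU$, $k\in K\setminus L$, occurs $|U|-1$ times. We permute $X$ and $k$ in turn.

Define a permutation $\tau$ of the nonzero $a\times a$ matrices by
\[
\tau(X)=\begin{cases}-X&\text{if $X$ is scalar},\\ X+I&\text{otherwise}.\end{cases}
\]
For each $X\neq0$, the matrix $R=\tau(X)-X$ is invertible, and
\[
u(R)=v\,r_X\,v,\qquad\text{where}\quad v=\mat I0{R^{-1}}I,\quad r_X=\mat0R{-R^{-1}}0\in K\setminus L.
\]
Conjugation by an element of $K\setminus L$ takes $v$ into $U$. Hence, for $k,k'\in K\setminus L$, the pair $\bigl(u(X)kU,\,u(\tau(X))k'U\bigr)$ has position
\begin{equation}\label{eq:position}
Uk^{-1}u(R)k'U=Uk^{-1}r_Xk'U.
\end{equation}

Next choose permutations $\phi_X$ of $L$, one for each $X\neq0$, such that the products $l\phi_X(l)$, taken over all $X\neq0$ and $l\in L$, cover each element of $L$ exactly $|U|-1$ times. In case~(i), let every $\phi_X$ be a complete mapping of $L$. In case~(ii), $L$ is abelian and generated by at most two elements. Its subgroup $L^2$ of squares therefore has index dividing $4$, and $4$ divides $q-1=|U|-1$. Choose elements $c_X\in L$ representing all cosets of $L^2$ equally often, and put $\phi_X(l)=lc_X$. For fixed $X$, the products $l^2c_X$ cover $L^2c_X$ uniformly, so this choice works.

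Finally, fix $w\in K\setminus L$ and define
\[
\sigma\bigl(u(X)kU\bigr)=u(\tau(X))\,\phi_X(l)\,w\,U,\qquad\text{where } l=k^{-1}r_X.
\]
For fixed $X$, the element $l$ runs through $L$ as $k$ runs through $K\setminus L$. So $\sigma$ is a permutation of $\Omega$. By \eqref{eq:position}, the corresponding positions are $Ul\phi_X(l)wU$, and each $UkU$ with $k\in K\setminus L$ occurs $|U|-1$ times among them.
\end{proof}

\section{Fields of odd characteristic}\label{sec:odd}

We keep the notation of Section~\ref{subsec:pair} and prove the following for all $n\geq1$.

\begin{statement}
$\mathsf A(n)$: if $\widehat G=\SL_n(q)$, or if $n$ is even and $\widehat G=\GL_n(q)$, then $G=\widehat G/Z$ is Sylow-admissible for every group $Z$ of scalars in $\widehat G$.
\end{statement}

For $n=1$ the group $G$ is trivial.

\subsection{The case $n=2$}

\begin{pro}\label{pro:two}
$\mathsf A(2)$ holds.
\end{pro}

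\begin{proof}
Choose $x,y\in\F_q$ with $x^2+y^2=-1$. The matrices $\smat0{-1}10$ and $\smat xyy{-x}$ generate a quaternion subgroup of $\SL_2(q)$, whose image in $G$ is $Q_8$ or $C_2\times C_2$. So the Sylow $2$-subgroups of $G$ are noncyclic. By Corollary~\ref{cor:basic}(3), every solvable subgroup of odd index in $G$ is Sylow-admissible.

If $q\equiv1\pmod4$, take $a=b=1$. Then $K$ is solvable, and its index $q(q+1)/2$ is odd. Proposition~\ref{pro:pair}(ii) and Lemma~\ref{lem:odd-index} give the result.

If $q\equiv3\pmod4$, we use an exact factorization, as in \cite[Proposition~5.2]{WYF}. Write $\F_{q^2}=\F_q(i)$ with $i^2=-1$. The group $G$ acts by fractional linear maps on the conjugate pairs $\{z,z^q\}$ with $z\in\F_{q^2}\setminus\F_q$. Each pair is uniquely of the form $\{x+yi,x-yi\}$ with $x\in\F_q$ and $y$ a nonzero square in $\F_q$. Let $H$ be the image in $G$ of the group of matrices $\smat tc0{t^{-1}}$ with $c\in\F_q$ and $t$ a nonzero square. Such a matrix sends $\{\pm i\}$ to $\{tc\pm t^2i\}$. The group of nonzero squares has odd order, so squaring permutes it. Hence $H$ acts regularly on the pairs, and $|H|=q(q-1)/2$ is odd.

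Let $N$ be the stabilizer of $\{\pm i\}$. Then $G=NH$ and $N\cap H=1$. The elements fixing $i$ have the form $\smat\alpha{-\beta}\beta\alpha$, so they form an abelian subgroup of index at most $2$ in $N$. Thus $N$ is solvable of odd index, and Corollary~\ref{cor:basic}(2) applies.
\end{proof}

\subsection{The induction step}

\begin{pro}\label{pro:odd}
$\mathsf A(n)$ holds for every $n\geq1$.
\end{pro}

\begin{proof}
Let $n\geq3$, and assume $\mathsf A(d)$ for all $d<n$. Let $a$ be the largest power of $2$ less than $n$, and put $b=n-a$. Then $a$ is even and $1\leq b\leq a$.

The block diagonal matrices in $\widehat G$ that act trivially on $F$ form a copy of $\SL_b(q)$ or $\GL_b(q)$. The latter occurs only if $\widehat G=\GL_n(q)$, in which case $b$ is even. This group meets $Z$ trivially, so it embeds as a normal subgroup of $L$. The quotient is $\GL_a(q)$ modulo a group of scalars. By induction and Lemma~\ref{lem:extension}, $L$ is Sylow-admissible. As $|U|$ is odd, so is $B=U\rtimes L$.

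Suppose that $b<a$. Then $[G:B]$ is odd by Lemma~\ref{lem:parity}, and $G\setminus B$ is admissible by Lemma~\ref{lem:subspace}. So $G$ is Sylow-admissible by Lemma~\ref{lem:odd-index}.

Suppose that $b=a$. Since $q^a+1\equiv2\pmod4$, Lemma~\ref{lem:parity} and \eqref{eq:index} show that $[G:K]$ is odd. By Proposition~\ref{pro:pair}(i) and Lemma~\ref{lem:odd-index}, it suffices to prove that $K$ is Sylow-admissible.

As in \cite[Section~5.2]{WYF}, let $M\trianglelefteq K$ be the image of $\SL(E)\times\SL(F)$. It has a normal subgroup $\SL_a(q)$ whose quotient is $\SL_a(q)$ modulo a group of scalars. So $M$ is Sylow-admissible by induction and Lemma~\ref{lem:extension}. The group $L/M$ is abelian, so $K/M$ is solvable. Because $a$ is even, $\diag(A,A')\mapsto\det A$ induces a surjective homomorphism from $L/M$ to $\F_q^\times$ modulo squares. Thus $L/M$ contains an involution. The matrix $\smat0II0$, of determinant $(-1)^a=1$, gives an involution of $K/M$ outside the normal subgroup $L/M$. These two involutions are not conjugate, so the Sylow $2$-subgroups of $K/M$ are noncyclic. By Corollary~\ref{cor:basic}(3) and Lemma~\ref{lem:extension}, $K/M$ and then $K$ are Sylow-admissible.
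\end{proof}

\section{Fields of even characteristic}\label{sec:even}

Here we follow \cite[Proposition~6.1]{WYF}.

\begin{pro}\label{pro:even}
Let $q$ be even, $n\geq2$ and $(n,q)\neq(2,2)$. Then $G=\SL_n(q)/Z$ is Sylow-admissible for every central subgroup $Z$.
\end{pro}

\begin{proof}
Let $V_i$ be spanned by the first $i$ standard basis vectors of $V=\F_q^n$. For $0\leq i\leq n-1$, let $G_i$ be the subgroup of $G$ stabilizing each of $V_0,\ldots,V_i$. The group $G_{n-1}$ is triangular, hence solvable. The unitriangular matrices that agree with $I$ outside the first row give an elementary abelian subgroup of $G_{n-1}$ of order $q^{n-1}\geq4$. So $G_{n-1}$ is Sylow-admissible by Corollary~\ref{cor:basic}(3).

For $i<n-1$, the group $G_i$ induces at least $\PSL(V/V_i)$ on the subspaces of $V/V_i$. The stabilizer of $V_{i+1}/V_i$ is $G_{i+1}$, which has odd index $1+q+\cdots+q^{n-i-1}$. By Lemmas~\ref{lem:subspace} and~\ref{lem:odd-index}, if $G_{i+1}$ is Sylow-admissible, then so is $G_i$. Hence $G_0=G$ is Sylow-admissible.
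\end{proof}

\section{Conclusion and further remarks}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Central elements of $\SL_n(q)$ are scalar, so Propositions~\ref{pro:odd} and~\ref{pro:even} give the required mapping whenever $(n,q)\neq(2,2)$. If $(n,q)=(2,2)$, the group is $S_3$. Its Sylow $2$-subgroups have order $2$, and a group of order $2$ has no complete mapping. Hence no complete mapping of $S_3$ stabilizes one of them.
\end{proof}

Proposition~\ref{pro:odd} also gives the conclusion of Theorem~\ref{thm:main} for all central quotients of $\GL_n(q)$ with $n$ even and $q$ odd, including $\PGL_n(q)$.

Lemma~\ref{lem:count} suggests that the same conclusion holds for every group $G$ with a noncyclic Sylow $2$-subgroup $P$. Indeed, the pairs of left $P$-cosets in position $D$ form a regular bipartite graph of degree $|D|/|P|$. Splitting each of these graphs into perfect matchings produces a Latin square of odd order $[G:P]$. A transversal of this square would be a permutation of the cosets using each position $D$ exactly $|D|/|P|$ times. It would fix exactly one coset, which we could take to be $P$ after conjugating by an element of $G$. Lemma~\ref{lem:count}, with $H=P$, $S=G\setminus P$ and $K=\varnothing$, would then show that $G\setminus P$ is admissible. So the general statement would follow from Ryser's conjecture that every Latin square of odd order has a transversal. We do not know an unconditional proof.

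\begin{thebibliography}{9}

\bibitem{BW}
A.~Bors and Q.~Wang, Compositions and parities of complete mappings and of orthomorphisms, arXiv:2207.09642.

\bibitem{BCCSZ}
J.~N. Bray, Q.~Cai, P.~J. Cameron, P.~Spiga and H.~Zhang, The Hall--Paige conjecture, and synchronization for affine and diagonal groups, \emph{J. Algebra} 545 (2020), 27--42.

\bibitem{Evans}
A.~B. Evans, The admissibility of sporadic simple groups, \emph{J. Algebra} 321 (2009), 105--116.

\bibitem{HP}
M.~Hall and L.~J. Paige, Complete mappings of finite groups, \emph{Pacific J. Math.} 5 (1955), 541--549.

\bibitem{Hall}
P.~Hall, A note on soluble groups, \emph{J. London Math. Soc.} 3 (1928), 98--105.

\bibitem{Konig}
D.~K\"onig, \"Uber Graphen und ihre Anwendung auf Determinantentheorie und Mengenlehre, \emph{Math. Ann.} 77 (1916), 453--465.

\bibitem{Mann}
H.~B. Mann, The construction of orthogonal Latin squares, \emph{Ann. Math. Statist.} 13 (1942), 418--423.

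\bibitem{WYF}
S.~Wang, S.~Yu and T.~Feng, Complete mappings stabilizing Sylow $2$-subgroups in central quotients of special linear groups, arXiv:2610.17631.

\bibitem{Wilcox}
S.~Wilcox, Reduction of the Hall--Paige conjecture to sporadic simple groups, \emph{J. Algebra} 321 (2009), 1407--1428.

\end{thebibliography}

\end{document}
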